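\documentclass[aps,prd,preprint,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Doublet-Triplet Splitting and Absence of Dimension Five Proton Decay
to All Orders in SO(10) with One Adjoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct four dimensional supersymmetric SO(10) models with a single
adjoint in which a $U(1)\times U(1)\times Z_4$ symmetry keeps one pair of Higgs
doublets massless and removes every dimension five proton decay operator. Both
properties hold, in the supersymmetric limit, for the most general superpotential
allowed by the symmetry, with operators of any dimension. The second covers
operators generated at the cutoff as well as those due to colored Higgsino
exchange. Given Fayet-Iliopoulos terms for the two $U(1)$'s, there are no flat
directions and the massless spectrum is that of the MSSM with exact R-parity.
The first model needs only spinors, vectors and singlets besides the adjoint.
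The second contains one {\bf 54} and reaches the same vacuum with a
renormalizable Higgs superpotential. Both allow realistic fermion masses. We also
compute the threshold corrections of the first model. They involve an effective
triplet mass on which proton decay no longer places a lower bound.
\end{abstract}

\maketitle

\section{Introduction}

The three gauge couplings of the minimal supersymmetric standard model (MSSM)
meet near $M_U\simeq 2\times10^{16}$ GeV, and each family fits into a spinor of
SO(10). A theory built on these two facts must make the Higgs doublets light
while their color triplet partners are superheavy. This is the problem of
doublet-triplet splitting (DTS).

The theory must also control the operators $QQQL$ and $u^cu^cd^ce^c$. These have
two sources. One is the exchange of colored Higgsinos. The other is a direct
coupling $\psi^4/M_*$ of four matter spinors, where $M_*$ is the cutoff. With
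superpartners near the TeV scale and coefficients of order one, the latter is
unacceptable even if $M_*$ is the Planck mass.

The usual starting point in SO(10) is the missing vev mechanism of Dimopoulos
and Wilczek \cite{DW}, in which an adjoint points along $B-L$. Babu and Barr
\cite{BB93} showed that a second adjoint along $I_{3R}$ can eliminate Higgsino
exchange. Chacko and Mohapatra \cite{CM} obtained this strong suppression from a
renormalizable superpotential with two {\bf 45}'s and one {\bf 54}, within the
limits on free field string models at level two \cite{string}. They left open
whether some version of their superpotential follows from a symmetry. As it
stands it cannot follow from an Abelian one. It contains both $\bar CC$ and
$\bar CAC$, where $C$ is a spinor and $A$ is the $I_{3R}$ adjoint, so $A$ is
neutral. Every coupling of two {\bf 10}'s through $A$ may then be accompanied by
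a mass term for their triplets.

Later work has followed two lines. The first removes Higgsino exchange with fewer
fields. An $I_{3R}$ vev splits doublets from triplets in a spinor
\cite{DP,CM2}, and Babu and Barr \cite{BB02} used this to obtain complete
suppression with one adjoint, given a suitable choice of superpotential terms.
They also showed that a single $B-L$ adjoint cannot do so. An $I_{3R}$ vev can
alternatively decouple the triplets from matter \cite{Dvali}. In the recent
realization of that idea \cite{DEJZ} the triplets are light, and the
superpotential is not required to follow from a symmetry.

The second line protects DTS against higher dimensional operators
\cite{BT,BR,Maekawa,BPT}. Berezhiani and Tavartkiladze \cite{BT} combined such
protection with strong suppression, using five adjoints and two $U(1)$'s. In
their model Planck scale corrections regenerate a small doublet mass and a small
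Higgsino amplitude. The models of Maekawa \cite{Maekawa} and the one adjoint
model of Babu, Pati and Tavartkiladze \cite{BPT} keep the doublets massless to
all orders. Dimension five decay is present in them and is reduced by a large
effective triplet mass. In Ref.~\cite{BPT} this mass must exceed about
$3\times10^{19}$ GeV, and unification then requires an unexplained ratio of
order $10^{-4}$ in the heavy spectrum.

With product groups or extra dimensions an unbroken symmetry can solve both
problems \cite{Witten}. For a simple group in four dimensions, an unbroken R
symmetry is incompatible with the MSSM spectrum \cite{FRV}. We know of no earlier
four dimensional SO(10) model with that spectrum in which the doublet mass and
the dimension five operators both vanish to all orders.

In this paper we give two such models. We admit every superpotential term
invariant under SO(10)$\times U(1)_1\times U(1)_2\times Z_4$, and show that for
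generic couplings there is a supersymmetric vacuum in which

(i) the gauge group is broken to that of the standard model, matter parity is
unbroken, and the symmetry breaking vevs have no flat direction;

(ii) the massless chiral fields are exactly those of the MSSM;

(iii) the coefficients of $QQQL$ and $u^cu^cd^ce^c$ are zero for all flavors.

\noindent
As in Refs.~\cite{BT,Maekawa,BPT}, we assume that the $U(1)$ anomalies are
cancelled by the Green-Schwarz mechanism and take the Fayet-Iliopoulos terms as
given. ``All orders'' refers to the expansions in $1/M_*$ and in loops, with
supersymmetry unbroken.

We take the double use of one $I_{3R}$ adjoint from Ref.~\cite{BB02} and the
symmetry breaking superpotential from Refs.~\cite{BR,BPT}. We also use the
familiar fact that holomorphy forbids an operator whose charge cannot be
compensated by the available vevs \cite{LNS}. What is new is a pattern of
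couplings and charges for which one $U(1)$ protects the doublets in this way,
while the other excludes both sources of proton decay. Sec.~II contains the
smaller model and the proof of (i)--(iii). Sec.~III contains a renormalizable
version.

\section{Model I}

\subsection{Symmetry Breaking Sector}

The Higgs fields are an adjoint $A$, three spinor pairs $C+\bar C$, $C'+\bar C'$
and $P+\bar P$, three vectors $H_{1,2,3}$ and three singlets $X,Y,Z$. The
families are $\psi_i$. The charges $(q_1,q_2)$ and the action of the $Z_4$
generator $\omega$ are listed in Table~\ref{tab}. The element $\omega^2$ is
matter parity. The Higgs terms that we need are
\begin{align}
W_A={}&-\frac m4\,{\rm Tr}A^2+\frac{\lambda}{8M_*}{\rm Tr}A^4 ,\label{WA}\\
W_C={}&\bar C'\Big(\frac{\alpha_1}{M_*}ZA+\beta_1Y+\frac{\gamma_1}{M_*}\bar CC\Big)C
+\bar C\Big(\frac{\alpha_2}{M_*}ZA+\beta_2Y+\frac{\gamma_2}{M_*}\bar CC\Big)C' ,
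\label{WC}\\
W_{DTS}={}&\frac{\lambda_1}{M_*^2}X^2H_3\bar C\bar C+\lambda_2\bar PAC'
+\frac{\lambda_3}{M_*}XZ\bar PP+\lambda_4PCH_3\nonumber\\
&+\lambda_5H_2AH_3+\lambda_6XH_1H_2 ,\label{WD}
\end{align}
where $\bar CC$ is contracted to a singlet. The full superpotential $W$ also
contains every other invariant, with every SO(10) contraction.

Whenever we claim that a quantity vanishes, we prove it for the full $W$. The
claims that the vacuum is isolated and that fields are heavy say that certain
determinants do not vanish, and we check these for Eqs.~(\ref{WA})--(\ref{WD}).
They then hold on an open set of couplings of the full $W$. By analyticity, as
the vacuum is continued in the couplings they can fail only on a subset of lower
dimension. This is our meaning of ``generic''.

Under $SU(5)\times U(1)_\chi$ we have ${\bf 16}=10_1+\bar5_{-3}+1_5$ and
${\bf 10}=5_{-2}+\bar5_2$. Let $R=2I_{3R}$. On a vector,
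$R=\tau_2\times{\rm Diag}(0,0,0,1,1)$. On a spinor, $R=0$ for $Q,L$, $R=1$ for
$d^c,e^c$ and $R=-1$ for $u^c,\nu^c$. We denote the standard model singlet in
each Higgs field by the corresponding lower case letter, with
$A=\tau_2\times{\rm Diag}(a,a,a,b,b)$. The vacuum will have
\begin{equation}
a=0,\qquad c'=\bar c'=p=0,\qquad b,\,c,\,\bar c,\,x,\,z\neq0 ,\label{vac}
\end{equation}
and $\psi_i=0$. The vevs $y$ and $\bar p$ may be nonzero. Define $N=c\bar c$ and
$w=\bar p/\bar c$. From Table~\ref{tab}, each of $y,z,N,w$ has charge $(1,0)$
and $x$ has charge $(0,1)$. All five have $\chi=0$.

Two selection rules govern the expansion of $W$ about such a point. Let $\cal O$
be a product of component fields with total $\chi=-5k$. Put $v_k=c^k$ for
$k\geq0$ and $v_k=\bar c^{\,-k}$ for $k<0$. Define the degree $(r,s)$ of $\cal O$
to be minus the charge $(q_1,q_2)$ of ${\cal O}v_k$. By $U(1)_\chi$ invariance, a
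monomial $c^i\bar c^j\bar p^l$ in the coefficient of $\cal O$ has $i-j-l=k$. It
is therefore $v_k$ times non-negative powers of $N$ and $w$. The other two
$U(1)$'s then give
\begin{equation}
\text{coefficient of }{\cal O}=v_k\,x^s\,f_r(y,z,N,w),\label{rule}
\end{equation}
where $f_r$ is a homogeneous polynomial of degree $r$ whose coefficients depend
on $\langle A\rangle$. This yields the first rule: {\it the coefficient vanishes
if $r<0$ or $s<0$.}

Next let $\Theta=\omega\exp(i\pi I_{2R})$. The $SU(2)_R$ rotation reverses $b$,
and $\omega$ reverses both $a$ and $b$. Hence $\Theta$ sends $(a,b)$ to $(-a,b)$
and leaves $\langle A\rangle=bR$ invariant. On $SU(2)_R$ singlets it acts as
$\omega$. A coefficient of degree $(0,0)$ with $k=0$ depends on
$\langle A\rangle$ alone. This yields the second rule: {\it if $k=r=s=0$, and
$\cal O$ is made of $SU(2)_R$ singlets and is odd under $\omega$, its coefficient
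vanishes at $a=0$.}

We now show that the vacuum exists. Only the $F$-terms of standard model singlets
that are even under matter parity need be checked. By Eq.~(\ref{rule}), the full
superpotential for these fields is
\begin{equation}
W=W_0(a,b)+\bar c'\,c\,\ell_1+c'\,\bar c\,\ell_2+p\,\bar c\,x\,\ell_3+\dots ,
\label{Wsing}
\end{equation}
where the omitted terms are at least quadratic in $c',\bar c',p$. Here $\ell_1$
and $\ell_2$ are linear in $y,z,N,w$, and $\ell_3$ is quadratic. No other vev
enters $W_0$, and $W_0$ is even in $a$ because of $\Theta$. Thus $a=0$ solves
$F_a=0$ exactly. At $c'=\bar c'=p=0$ the remaining conditions are
\begin{equation}
\partial_bW_0(0,b)=0,\qquad \ell_1=\ell_2=\ell_3=0 .\label{F}
\end{equation}
These are four equations for $b$ and the ratios $y/z$, $N/z$, $w/z$.

For Eqs.~(\ref{WA})--(\ref{WD}) the first equation gives $b^2=mM_*/\lambda$, and
\begin{align}
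\ell_1&=-\alpha_1bz/M_*+\beta_1y+\gamma_1N/M_*,\nonumber\\
\ell_2&=-\alpha_2bz/M_*+\beta_2y+\gamma_2N/M_*-\lambda_2bw,\qquad
\ell_3=\lambda_3zw/M_* .
\end{align}
With $\Delta=\beta_1\gamma_2-\beta_2\gamma_1$ the solution is
\begin{equation}
w=0,\qquad N=\frac{\beta_1\alpha_2-\beta_2\alpha_1}{\Delta}\,bz,\qquad
y=\frac{\alpha_1\gamma_2-\alpha_2\gamma_1}{\Delta}\,\frac{bz}{M_*}.
\end{equation}
The Jacobian $J=\partial(\ell_1,\ell_2,\ell_3)/\partial(y,N,w)$ has determinant
$\lambda_3z\Delta/M_*^2\neq0$. In terms of the five eigenvalues of $A$,
$W_A=\sum_i(-ma_i^2/2+\lambda a_i^4/4M_*)$. Its second derivatives are $-m$ at
$a_i=0$ and $2m$ at $a_i=b$, so the Hessian $W_0''$ is also nonsingular. By the
implicit function theorem the solution persists when the other couplings are
turned on. In general $w$ then becomes nonzero, which Eq.~(\ref{rule}) allows
for.

The three directions left free by Eq.~(\ref{F}) form an orbit of the complexified
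$U(1)_\chi\times U(1)_1\times U(1)_2$. The $D$-terms that do not vanish
identically are $D_\chi=\sum\chi|\phi|^2$ and $D_j=\sum q_j|\phi|^2-\zeta_j$, and
we take $\zeta_{1,2}>0$. Along the orbit they are the gradient of the strictly
convex function
\begin{equation}
\sum_\phi|\phi|^2e^{{\bf q}_\phi\cdot{\bf t}}-\boldsymbol\zeta\cdot{\bf t},
\qquad {\bf q}=(\chi,q_1,q_2),\qquad
\boldsymbol\zeta=\zeta_1({\bf q}_c+{\bf q}_{\bar c})+\zeta_2{\bf q}_x .
\label{D}
\end{equation}
The vectors ${\bf q}_c,{\bf q}_{\bar c},{\bf q}_x$ are a basis in which
$\boldsymbol\zeta$ has positive components. The function therefore grows in every
direction and has exactly one minimum, which fixes the vevs. Small corrections to
the K\"ahler potential only move this point along the orbit. We have in mind
$b\sim c\sim x\sim z\sim\epsilon M_*$, of order $M_U$.

We turn to the masses, leaving the $5+\bar5$ states for the next subsection.
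Three of the eleven singlets are eaten. By Eq.~(\ref{Wsing}), the determinant of
the mass matrix of the other eight is a nonzero multiple of
$\det W_0''\,(\det J)^2$. The color octet and weak triplet in $A$ have masses
$M_8$ and $M_3$ proportional to $|m|$ and $|2m|$. The $(3,2,-\frac56)$ and its
conjugate occur once and are eaten.

For the remaining states it is convenient to absorb SU(5) invariant numerical
factors in the couplings and to write
\begin{align}
m_1&=\lambda_1x^2\bar c/M_*^2,& m_2&=\lambda_2b,& m_3&=\lambda_3xz/M_*,&
m_4&=\lambda_4c,\nonumber\\
m_5&=\lambda_5b,& m_6&=\lambda_6x,& m_7&=\alpha_1zb/M_*,& m_8&=\alpha_2zb/M_* .
\end{align}
The $10$'s of SU(5) in $(A,C,C',P)$ and the $\overline{10}$'s in
$(A,\bar C,\bar C',\bar P)$ have the mass matrix
\begin{equation}
M_{10}=\begin{pmatrix}
m_A&0&\sigma m_7c/b&0\\
0&0&(1+R)m_7&0\\
\sigma m_8\bar c/b&(1+R)m_8&0&Rm_2\\
0&0&0&m_3\end{pmatrix},
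\end{equation}
where $\sigma\neq0$ is an SU(5) invariant constant. For the $Q$ and $e^c$
components $m_A=0$, since these are Goldstone modes of $W_A$. For the $u^c$
component $1+R=0$. In each case the rank is three, and the zero mode is eaten.
Using $|c|=|\bar c|$, the product of the three nonzero masses is
\begin{equation}
|m_3m_7m_8|\,\big[(1+R)^2+|\sigma c/b|^2\big].\label{prod}
\end{equation}
This establishes (i). It also shows that any light Higgs field must lie in a $5$
or a $\bar5$.

The SO(10)$^2\times U(1)_{1,2}$ anomalies are $(-7-2\sum_in_i,\ 1)$, in units
where a vector has index one. We have treated $\zeta_1$ and $\zeta_2$ as
independent, as is appropriate with two Green-Schwarz fields. With only one, the
$\zeta_j$ are proportional to the anomalies, which must then have the same sign.
This can be arranged by adding a ${\bf16}+\overline{\bf16}$ whose mass comes from
$X$, which changes the second anomaly to $-1$. If this pair is odd under a parity
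of its own, it does not affect (i)--(iii). We leave the purely Abelian anomalies
to the hidden sector.

\subsection{Doublet-Triplet Splitting}

There are six $\bar5$'s and six $5$'s. A mass term between two vectors, or
between a spinor and an antispinor, has $k=0$. One between a spinor and a vector
needs a factor $c$, and one between an antispinor and a vector needs a factor
$\bar c$. Table~\ref{tab} then gives the following degrees $(r,s)$, with the
$\bar5$'s as rows:
\begin{equation}
\begin{array}{c|ccc|ccc}
 &H_3&H_1&\bar P&H_2&\bar C&\bar C'\\ \hline
H_2&(0,0)_D&(0,1)&(0,1)&(1,-1)&(1,1)&(3,1)\\
P&(0,0)&(0,1)&(1,1)&(1,-1)&(2,1)&(4,1)\\
C'&(-1,-1)&(-1,0)&(0,0)_T&(0,-2)&(1,0)&(3,0)\\ \hline
H_1&(-1,2)&(-1,3)&(-1,3)&(0,1)&(0,3)&(2,3)\\
H_3&(-1,1)&(-1,2)&(-1,2)&(0,0)_D&(0,2)&(2,2)\\
C&(-3,-1)&(-3,0)&(-2,0)&(-2,-2)&(-1,0)&(1,0)
\end{array}\label{deg}
\end{equation}
By the first rule, each entry containing a negative number is zero to all orders.

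The three entries with subscripts have $k=r=s=0$ and are odd under $\omega$. Under
$SU(4)_c\times SU(2)_L\times SU(2)_R$ the triplets of a vector lie in $(6,1,1)$,
and the doublet of a spinor lies in $(4,2,1)$. Both are $SU(2)_R$ singlets. By
the second rule, the entries marked $D$ are present only for doublets, and the
entry marked $T$ only for triplets.

Now consider the first three columns of the doublet matrix $M_D$. They have
nonzero entries only in the two rows $H_2$ and $P$, so they are linearly
dependent. Hence
\begin{equation}
\det M_D=0
\end{equation}
for all values of the couplings in the full superpotential.

It remains to see that nothing else is light. Eqs.~(\ref{WC}) and (\ref{WD})
give, in the basis of Eq.~(\ref{deg}),
\begin{equation}
M_{D,T}=\begin{pmatrix}
\eta m_5&m_6&0&0&0&0\\
m_4&0&m_3&0&0&0\\
0&0&(1-\eta)m_2&0&(2-\eta)m_8&0\\
0&0&0&m_6&0&0\\
0&0&0&-\eta m_5&m_1&0\\
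0&0&0&0&0&(2-\eta)m_7\end{pmatrix},\label{MDT}
\end{equation}
with $\eta=1$ for doublets and $\eta=0$ for triplets. Let $\hat M_D$ be $M_D$
without the row $C'$ and the column $\bar P$. Then
\begin{equation}
|\det M_T|=2|m_1m_2m_4m_6^2m_7|,\qquad |\det\hat M_D|=|m_1m_4m_6^2m_7| .
\label{dets}
\end{equation}
All triplets are therefore heavy, and exactly one pair of doublets is massless.
The unit null vectors $u$ and $d$, which give the composition of $H_u$ and $H_d$,
have the nonzero components
\begin{align}
(u_{H_3},u_{H_1},u_{\bar P})&\propto(1,\,-m_5/m_6,\,-m_4/m_3),\nonumber\\
(d_{H_3},d_{H_1},d_{C'})&\propto(1,\,m_5/m_6,\,-m_1/m_8).\label{null}
\end{align}
Together with the right handed neutrino masses given in Sec.~II\,D, this
proves (ii).

\subsection{Absence of Dimension Five Proton Decay}

Matter parity prevents the families from mixing with the Higgs spinors. It also
forbids all baryon number violating operators of dimension four and five other
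than $QQQL$ and $u^cu^cd^ce^c$. The low energy superpotential is found by
removing the eaten fields and solving the $F$-term equations of the heavy chiral
fields. It is independent of the K\"ahler potential and has no perturbative
corrections \cite{GSR}. A quartic term in it either is present in $W$ or comes
from the exchange of one heavy field between two cubic vertices.

Both operators are of the type $10\;10\;10\;\bar5$ and have $k=0$. Every family
has $q_2=\frac34$, so their degree has $s=-3$. They are therefore absent from
$W$, with any number of vev insertions.

An exchanged field must transform as $(3,1,-\frac13)$, $(3,3,-\frac13)$ or
$(3,1,-\frac43)$. Only the first occurs in the model, namely the triplets $\xi$
and $\bar\xi$ of Eq.~(\ref{deg}). Their superpotential is
\begin{equation}
\bar\xi_\alpha(M_T)_{\alpha\beta}\,\xi_\beta+\bar\xi_\alpha\bar j_\alpha
+j_\beta\,\xi_\beta ,
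\end{equation}
where $\bar j$ consists of $QL$ and $u^cd^c$, and $j$ of $QQ$ and $u^ce^c$.
Integrating them out gives $-jM_T^{-1}\bar j$. The values of $s$ for the cubic
vertices are independent of flavor:
\begin{equation}
\begin{array}{c|cccccc}
\bar\xi_\alpha\bar j_\alpha&H_2&P&C'&H_1&H_3&C\\ \hline
s&-2&-2&-3&0&-1&-3\end{array}
\qquad
\begin{array}{c|cccccc}
j_\beta\xi_\beta&H_3&H_1&\bar P&H_2&\bar C&\bar C'\\ \hline
s&-1&0&0&-2&0&0\end{array}
\end{equation}
Thus $\bar j_{H_1}$ is the only nonzero component of $\bar j$, and $j_{H_2}=0$.

By Eq.~(\ref{deg}), the column $H_2$ of $M_T$ has just one nonzero entry, and it
lies in the row $H_1$. Call it $M_{12}$. In terms of basis vectors,
$M_Te_{H_2}=M_{12}e_{H_1}$, so that $M_T^{-1}e_{H_1}=e_{H_2}/M_{12}$. Therefore
\begin{equation}
jM_T^{-1}\bar j=\frac{j_{H_2}\,\bar j_{H_1}}{M_{12}}=0 .
\end{equation}
This proves (iii). In physical terms, $\xi_{H_2}$ is a Lagrange multiplier that
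sets to zero the only antitriplet coupled to $QL$ or $u^cd^c$. The result
includes the exchange of $\xi_{\bar C}$, which ordinarily accompanies the right
handed neutrino masses \cite{BPW}.

One can also see why we use two $U(1)$'s. The product of the up and down Yukawa
operators contains the same fields as the product of $10\;10\;10\;\bar5$ and a
Higgs mass term. The degrees of the latter two therefore add up to those of the
two Yukawa couplings, which are non-negative. With one $U(1)$ they cannot both be
negative, so they cannot both be forbidden by their sign. Here the $H_1$ mass term
has degree $(-1,3)$ and the quartic operator has degree $(1+\sum n,-3)$, where the
sum runs over its four families. Each is forbidden by a different $U(1)$. No R
symmetry is involved, so the theorem of Ref.~\cite{FRV} does not apply.

\subsection{Fermion Masses and Coupling Unification}

We take $n_3=0$ and integers $n_{1,2}\geq1$. Omitting powers of $M_*$, the
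allowed terms include
\begin{equation}
W_Y=\psi_i\psi_jH_1\,\{Y,\,ZA,\,\bar CC\}^{n_i+n_j}+\psi_3\psi_3\bar C\bar P
+\psi_i\psi_j\bar C\bar C\,ZY^{n_i+n_j}.
\end{equation}
By Eq.~(\ref{null}), $H_1$ contains both light doublets. The top coupling is of
order one if $m_5\sim m_6$ and $|m_4|\lesssim|m_3|$, which calls for
$\lambda_4\lesssim\epsilon\lambda_3$. The 33 entries of the down quark and lepton
matrices have degree $(0,0)$. They do not feel the breaking of $SU(4)_c$ and are
equal, which is $b$--$\tau$ unification.

All the other entries of the charged fermion matrices are independent. To see
this, let $n_i+n_j\geq1$. An insertion of $A$ on $\psi_i$ gives a factor $R_i$,
and one of $(\bar CC)_{\bf45}$ gives a factor $\chi_i$. With suitable powers of
$Y$ and $Z$ we thus obtain invariants with the six factors
\begin{equation}
1,\quad R_i,\quad R_j,\quad R_i^2,\quad \chi_iR_j^2,\quad\chi_iR_i^2 .
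\end{equation}
The couplings $Q_iu^c_j$, $u^c_iQ_j$, $Q_id^c_j$ and $d^c_iQ_j$ have
$(R_i,R_j)=(0,-1)$, $(-1,0)$, $(0,1)$ and $(1,0)$. The first four factors are
linearly independent on these points and do not distinguish charged leptons from
down quarks. The fifth separates $L_ie^c_j$ from $Q_id^c_j$, and the sixth
separates $e^c_iL_j$ from $d^c_iQ_j$. The last term of $W_Y$ gives an arbitrary
Majorana matrix, with 33 entry of order $\epsilon^2M_U$.

The observed masses and mixings can thus be accommodated, although they are not
predicted. The splitting of $m_\mu$ from $m_s$ needs some of these operators to
be suppressed by a scale below $M_*$. This does no harm, since (iii) holds
whatever the size of the coefficients.

Finally we compute the one loop thresholds for Eqs.~(\ref{WA})--(\ref{WD}), with
canonical kinetic terms. Chiral fields of mass $M$ and Dynkin indices $k_i$ add
$(k_i/2\pi)\ln(M_*/M)$ to $\alpha_i^{-1}$. A massive vector multiplet adds $-2$
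times this amount. The bracket in Eq.~(\ref{prod}) is proportional to the squared
norm of the Goldstone direction, and hence to the squared mass of the
corresponding gauge multiplet. It cancels between the chiral and vector
contributions, so the $10+\overline{10}$ sector gives an SU(5) invariant
correction. A cancellation of this kind was noted in Ref.~\cite{BPT}.

The other indices are $(\frac35,1,0)$ for a doublet pair, $(\frac25,0,1)$ for a
triplet pair, $(0,0,3)$ for the octet, $(0,2,0)$ for the weak triplet, and
$(5,3,2)$ for the $(3,2,-\frac56)$ gauge multiplets of mass $M_V$. The MSSM
coefficients are $(\frac{33}5,1,-3)$. At a scale $\mu$ above the superpartner
masses we find
\begin{align}
3\alpha_2^{-1}-2\alpha_3^{-1}-\alpha_1^{-1}&=\frac6{5\pi}\ln\frac{M_{\rm eff}}\mu,
\qquad
M_{\rm eff}=\Big(\frac{M_8}{M_3}\Big)^{5/2}\frac{|\det M_T|}{\Pi_D},\nonumber\\
5\alpha_1^{-1}-3\alpha_2^{-1}-2\alpha_3^{-1}&=\frac6\pi
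\ln\frac{M_V^2\sqrt{M_8M_3}}{\mu^3},
\end{align}
where $\Pi_D$ is the product of the five heavy doublet masses. The cofactor
formula for a matrix with one zero mode gives
$|\det\hat M_D|=\Pi_D|u_{\bar P}d_{C'}|$. With Eq.~(\ref{dets}) and $M_3=2M_8$,
\begin{equation}
M_{\rm eff}=2^{-3/2}\,|\lambda_2\,b\,u_{\bar P}\,d_{C'}| .
\end{equation}

The second unification condition fixes the overall scale. In the first,
$M_{\rm eff}$ takes the place of the triplet mass of minimal SU(5). For
superpartners near 1 TeV, Ref.~\cite{MP} found that this mass must lie between
$3.5\times10^{14}$ and $3.6\times10^{15}$ GeV, a range which proton decay excludes
in that theory. Here there is no such conflict. For example, take
$b=c=\bar c=x=z=M_*/4=4\times10^{16}$ GeV and $\lambda_4=\frac14$, with $\alpha_2$
and the other $\lambda_j$ equal to one. Then $|u_{\bar P}|=0.58$ and
$|d_{C'}|=0.17$, so that $M_{\rm eff}=1.4\times10^{15}$ GeV.

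\section{Model II}

\subsection{Symmetry Breaking Sector}

In Model I some masses come from nonrenormalizable terms and lie below $M_U$ by
powers of $\epsilon$. The models of Ref.~\cite{CM} were designed to avoid this.
We can avoid it too, without a second adjoint. We add a {\bf 54} $S$, a spinor
pair $E+\bar E$, two vectors $G,\bar G$ and singlets $V_k,\bar V_k$
($k=1,\dots,4$), and call these the mediators. We write $\bar P'$ for the field
with the charges of $\bar P$. The superpotential is
\begin{align}
W_{II}={}&-\frac m4{\rm Tr}A^2-\frac M2{\rm Tr}S^2+\frac\kappa2{\rm Tr}SA^2
\nonumber\\
&+\bar C'(\alpha_1ZE+\beta_1YC+\gamma_1V_1C)+\bar C(\beta_2Y+\gamma_2V_1)C'
\nonumber\\
&+\lambda_1V_2H_3G+\lambda_2\bar P'AC'+(\lambda_3V_3\bar P'-\lambda_3'V_4\bar C)P
\nonumber\\
&+\lambda_4PCH_3+\lambda_5H_2AH_3+\lambda_6XH_1H_2\nonumber\\
&+\bar E(ME-AC)+\bar G(MG-\bar C\bar C)+\bar V_1(MV_1-\bar CC)\nonumber\\
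&+\bar V_2(MV_2-X^2)+\bar V_3(MV_3-XZ)+\bar V_4(MV_4-ZV_3).\label{WII}
\end{align}
The field $S$ is neutral. Under $U(1)_1\times U(1)_2\times Z_4$ the fields
$E,G,V_1,V_2,V_3,V_4$ transform as $AC$, $\bar C\bar C$, $\bar CC$, $X^2$, $XZ$,
$XZ^2$, and their barred partners transform oppositely.

The mediators can be eliminated exactly. The equation for $S$ gives
$S=(\kappa/2M)(A^2-\frac1{10}{\rm Tr}A^2)$, and the first line becomes
\begin{equation}
-\frac m2\sum_ia_i^2+\frac{\kappa^2}{4M}
\Big[\sum_ia_i^4-\frac15\Big(\sum_ia_i^2\Big)^2\Big].
\end{equation}
This is stationary at $A=bR$ with $b^2=5mM/3\kappa^2$. Its Hessian has the
eigenvalue $-5m/3$ three times, and the eigenvalues $10m/3$ and $2m$. The octet,
the weak triplet and the two singlets of $A$ are therefore massive.

The barred mediators are Lagrange multipliers, which set $E=AC/M$,
$G=\bar C\bar C/M$ and so on. After the change of variables
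$\bar P=\bar P'-(\lambda_3'/\lambda_3)Z\bar C/M$, which respects all the
symmetries, the rest of Eq.~(\ref{WII}) is precisely $W_C+W_{DTS}$ with
\begin{equation}
M_*\to M,\qquad \alpha_2=\lambda_2\lambda_3'/\lambda_3 .
\end{equation}
The solution of the $F$-term equations and the counting of massless states are
therefore those of Sec.~II. The mediator vevs add positive convex terms to
Eq.~(\ref{D}), which still has a unique minimum. If $m$, $M$ and $\sqrt{\zeta_j}$
are of order $M_U$, no other scale appears in the Higgs spectrum. A large top
coupling then needs no small $\lambda_4$.

\subsection{Doublet-Triplet Splitting, Proton Decay and Fermion Masses}

We must still show that (ii) and (iii) survive the addition of all other
invariants, including those that contain mediators. Let $\phi_0$ be the point
where $A=bR$, $S$ solves its $F$-term equation, and all other fields vanish. The
mass matrix of the mediators at $\phi_0$ is nonsingular for Eq.~(\ref{WII}), and
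hence for generic couplings. By the implicit function theorem, eliminating the
mediators gives a superpotential for the fields of Model I that is holomorphic
near $\phi_0$. It is invariant under every symmetry that fixes $\phi_0$. These
include the standard model group, $U(1)_\chi$, $U(1)_{1,2}$, $\Theta$ and matter
parity. They are the only symmetries used to derive the two selection rules,
Eq.~(\ref{Wsing}), and the zeros of Secs.~II\,B and II\,C.

It is enough to work near $\phi_0$. Since ${\bf q}_c,{\bf q}_{\bar c},{\bf q}_x$
are independent, a complexified $U(1)$ transformation scales $c,\bar c,x$ towards
zero together, and $y,z,\bar p$ follow. Such a transformation maps solutions of
the $F$-term equations to solutions. It preserves the ranks of mass matrices and
the vanishing of couplings. We may thus find the vacuum and prove (ii) and (iii)
near $\phi_0$, and then move along the orbit to the point where the $D$-terms
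vanish. Properties (i)--(iii) therefore hold in Model II as well.

Fermion masses arise as in Sec.~II\,D, with higher dimensional operators for the
light families and the neutrinos. The total Dynkin index is 47, against 29 in
Model I, so the one loop SO(10) coefficients are 23 and 5. For
$\alpha_U^{-1}\simeq25$ both models remain perturbative up to the reduced Planck
scale. Both respect the level two limit of two {\bf 45}'s and one {\bf 54}.

\section{Conclusion}

We have shown that a symmetry can enforce doublet-triplet splitting and the
complete absence of dimension five proton decay in four dimensional SO(10). One
adjoint is sufficient, every allowed operator may be present, and the vacuum can
be obtained from renormalizable terms. The effective triplet mass is free to take
the value required by unification.

We have not derived the charges or the Fayet-Iliopoulos terms from a string
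vacuum, and we have not treated nonperturbative effects involving the
Green-Schwarz fields. Supersymmetry breaking will lift the zeros. It can supply a
$\mu$ term through the allowed K\"ahler operator $H_3^2XY^\dagger$ \cite{GM}. On
dimensional grounds it should induce $QQQL$ only at order $m_{3/2}/M_U^2$. The
models therefore lead one to expect proton decay through dimension six operators,
in modes such as $p\to e^+\pi^0$, however light the superpartners are.

\begin{table}[htb]
\[
\begin{array}{|c|c|c|c|c|}\hline
\text{Field}&SO(10)&4q_1&4q_2&\omega\\ \hline
A&{\bf45}&0&0&-1\\
C&{\bf16}&5&3&1\\
\bar C&\overline{\bf16}&-1&-3&1\\
C'&{\bf16}&-3&3&1\\
\bar C'&\overline{\bf16}&-9&-3&1\\
P&{\bf16}&-7&-1&1\\
\bar P&\overline{\bf16}&3&-3&-1\\
H_1&{\bf10}&2&-6&-1\\
H_2&{\bf10}&-2&2&-1\\
H_3&{\bf10}&2&-2&1\\
X&{\bf1}&0&4&1\\
Y&{\bf1}&4&0&1\\
Z&{\bf1}&4&0&-1\\
\psi_i&{\bf16}&-1-4n_i&3&i\\ \hline
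\end{array}
\]
\caption{The fields of Model I, their $U(1)$ charges multiplied by four, and
their phases under the $Z_4$ generator $\omega$.}
\label{tab}
\end{table}

\end{document}
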